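# The exact rate of kernel partial least squares under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian designs whose correlations decay like $|t-t'|^{-q}$, $0<q<1$, Singer, Krivobokova and Munk proved the rate $n^{-qr/(2r+s)}$ for kernel partial least squares (KPLS). Here $r$ is the source exponent and $s$ the effective-dimension exponent. We show that the exact worst-case rate is
$$n^{-\bar r/(2\bar r+s)},\qquad \bar r=\min\Big\{r,\ \frac{2+qs}{2(1-q)}\Big\}.$$
This is polynomially faster for all parameter values. For $r\le1$ it is the minimax rate for independent data, however long the memory. It is attained by a stopping rule that does not use $r$, $s$ or $q$, and no stopping rule does better. When the marginal law of the Gaussian design is known, a reweighted KPLS attains the minimax rate for every $r\ge 1/2$.

## 1. Setting and previous results

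We observe $y_t=f(X_t)+\varepsilon_t$, $t=1,\dots,n$. The $X_t$ are identically distributed. The errors are i.i.d., centred, independent of the design, and have variance at most $\sigma^2$. The kernel $k$ is measurable, satisfies $k(x,x)\le\kappa$, and has a separable reproducing kernel Hilbert space $\mathcal H$.

We write $\|\cdot\|$ for the norm of $\mathcal H$ and for operator norms. Put $\|g\|_2^2=\mathbb E g(X_1)^2$ and $\|g\|_n^2=n^{-1}\sum_tg(X_t)^2$. With $k_x=k(\cdot,x)$, define
$$S=\mathbb E\,k_{X_1}\otimes k_{X_1},\qquad A=\frac1n\sum_tk_{X_t}\otimes k_{X_t},\qquad b=\frac1n\sum_ty_tk_{X_t},$$
$$d_\lambda=\operatorname{tr}S(S+\lambda)^{-1},\qquad \hat d_\lambda=\operatorname{tr}A(A+\lambda)^{-1}.$$
The $m$-th KPLS iterate $f_m$ minimises $\sum_t(y_t-g(X_t))^2$ over $g\in\operatorname{span}\{b,Ab,\dots,A^{m-1}b\}$, and $f_0=0$. We use two conditions.

**(S$_r$)** $f=S^{r-1/2}u$ with $r\ge1/2$ and $\|u\|\le R$.

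**(G$_q$)** $X_t=G(Z_t)$ for a measurable map $G$ and vectors $Z_t\sim N(0,I_d)$ independent of the errors. Each pair $(Z_t,Z_{t'})$ is jointly Gaussian, and $\|\mathbb EZ_tZ_{t'}^\top\|\le L(1+|t-t'|)^{-q}$, where $0<q<1$.

Condition (G$_q$) contains the Gaussian model (D1)–(D2) of [15]. If correlations decay with exponent at least 1, it holds for every $q<1$.

**Previous results.** Suppose $d_\lambda=O(\lambda^{-s})$ with $0<s\le1$. For independent data the minimax rate in $\|\cdot\|_2$ is $n^{-r/(2r+s)}$ [4, 5]. Blanchard and Krämer [2] obtained this rate for a variant of KPLS, and Lin and Zhou [13] obtained optimal rates for KPLS itself. Hucker and Reiß [10] and Hucker, Reiß and Stark [11] gave a refined analysis of linearly interpolated conjugate gradient iterates.

Under long memory, the best bounds for KPLS known to me are those of Singer, Krivobokova and Munk [15, Theorems 1–2 and Corollary 3]:
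$$n^{-qr/(2r+s)}\ \text{ if }d_\lambda=O(\lambda^{-s}),\qquad n^{-q/2}\log n\ \text{ if }d_\lambda=O(\log(1/\lambda)).\tag{1}$$

For some other estimators, dependence in the design is known not to affect the rate. Examples are the Nadaraya–Watson estimator [12], and empirical risk minimisers under mixing conditions combined with hypercontractivity [16] or complexity conditions [6]. These results do not cover KPLS.

## 2. Results

### Stopping rules

Let $M=\dim\operatorname{span}\{A^jb:j\ge0\}\le n$. For $m\le M$ write $b-Af_m=p_m(A)b$, where $p_m$ has degree $m$ and $p_m(0)=1$. Put $\tau_m=-p_m'(0)$. This is the coefficient of $b$ when $f_m$ is expanded in $b,Ab,\dots,A^{m-1}b$. Define
$$\hat f_\lambda=f_{m(\lambda)},\qquad m(\lambda)=\max\{m\le M:\tau_m\le1/\lambda\}.$$

To choose $\lambda$ from the data we use Lepski's method, in a form close to [3]. Put
$$[g]_\lambda=\|(A+\lambda)^{1/2}g\|,\qquad v(\lambda)^2=4\sigma^2(\hat d_\lambda+\log n)/n,\qquad\Lambda=\{2^{-j}:j\ge0\}.$$
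Let $\hat\lambda$ be the largest $\lambda\in\Lambda$ such that
$$[\hat f_\lambda-\hat f_\mu]_\mu\le60\,v(\mu)\quad\text{for all }\mu\in\Lambda,\ \mu\le\lambda.$$
It exists because $\hat f_\mu=f_M$ for small $\mu$. The estimator $\hat f=\hat f_{\hat\lambda}$ is an ordinary KPLS iterate, and its definition uses only the data and the bound $\sigma$.

### Upper bounds

We write $U_n=O_P(a_n)$ if for every $\eta>0$ there are $C,n_0$ with $\Pr(|U_n|>Ca_n)\le\eta$ for $n\ge n_0$. In the upper bounds, $C$ and $n_0$ depend only on $\eta$ and the constants in the hypotheses. In particular, the bounds are uniform in $k$ and $f$.

**Theorem 1.** Assume (S$_r$) and (G$_q$). Let $\lambda=\lambda_n\in(0,1]$ satisfy $1+d_\lambda\le Qn\lambda$ for a constant $Q$. Then
$$\|\hat f_\lambda-f\|_2+\sqrt\lambda\,\|\hat f_\lambda-f\|=O_P\Big(\lambda^r+\lambda n^{-q/2}+\sqrt{(1+d_\lambda)/n}\Big).\tag{2}$$
If $\mathbb E\varepsilon_1^4<\infty$, then (2) also holds with $\hat f$ in place of $\hat f_\lambda$ and $\log n+d_\lambda$ in place of $1+d_\lambda$.

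**Corollary 2.** Assume (S$_r$) and (G$_q$). The following bounds hold for $\hat f$ if $\mathbb E\varepsilon_1^4<\infty$. Without this moment condition they hold for $\hat f_\lambda$ with a suitable $\lambda$.

(a) Suppose $d_\lambda\le Q\lambda^{-s}$ on $(0,1]$. Put $r_q=\frac{2+qs}{2(1-q)}>1$ and $\bar r=\min(r,r_q)$. Then
$$\|\hat f-f\|_2=O_P\big(n^{-\bar r/(2\bar r+s)}\big),\qquad\|\hat f-f\|=O_P\big(n^{-(\bar r-1/2)/(2\bar r+s)}\big).$$

(b) Suppose $d_\lambda\le Q\log(e/\lambda)$ on $(0,1]$. Then $\|\hat f-f\|_2=O_P(\sqrt{\log n/n})$ for every $q$.

*Proof.* In (a) take $\lambda=n^{-1/(2\bar r+s)}$. Then $n\lambda\ge\lambda^{-s}$ and $\lambda^{-s}/n=\lambda^{2\bar r}$. The inequality $\lambda n^{-q/2}\le\lambda^{\bar r}$ is equivalent to $\bar r\le r_q$. In (b) take $\lambda=\log n/n$. ∎

For $r\ge r_q$ the rate in (a) is
$$\rho_n=n^{-(2+qs)/(2(2+s))}.$$
Its exponent exceeds $q/2$, so Corollary 2 improves (1) by a power of $n$ in every case. For example, the simulations in [15] use the Gaussian kernel and $q=1/4$. There the bound $n^{-1/8}\log n$ becomes $\sqrt{\log n/n}$.

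### Lower bounds

**Theorem 3.** Fix $0<q<1$ and $0<s\le1$. Let $(X_t)$ be the centred real Gaussian sequence with covariance $(1+|t-t'|)^{-q}$, and let $\varepsilon_t\sim N(0,1)$. Let $\mathcal K_s$ be the class of kernels with $\kappa=2$ and $d_\lambda\le2\lambda^{-s}$ for all $\lambda>0$.

(a) There are kernels $k_n\in\mathcal K_s$ for which $f\equiv1$ satisfies (S$_r$) with $R=1$ for every $r$, and such that, for every sequence $a_n\to0$,
$$\Pr\Big(\min_{m\ge0}\|f_m-f\|_2\ge a_n\rho_n\Big)\to1.$$

(b) For each sequence $a_n\to0$, the conclusion of (a) holds along a subsequence for one fixed kernel in $\mathcal K_s$.

(c) For each $r\ge1/2$ there are $k_n\in\mathcal K_s$ and $c>0$ with the following property. For large $n$ and any estimator $\tilde f$, some $f$ satisfying (S$_r$) with $R=1$ has $\Pr(\|\tilde f-f\|_2\ge cn^{-r/(2r+s)})\ge1/2$.

Part (c) is the classical minimax bound, which we include for completeness. Together, (a) and (c) show that the $\|\cdot\|_2$-rate in Corollary 2(a) is exact for all $r,s,q$. Thus KPLS saturates at smoothness $r_q$, even with oracle stopping.

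### Removing the saturation

Suppose the $Z_t$ are observed, as when $X_t$ is nondegenerate Gaussian with known marginal law. Fix an integer $J\ge1$ with $(J+1)q>1$. Let $h=(h_\alpha)_{|\alpha|\le J}$ be the vector of orthonormal Hermite polynomials on $\mathbb R^d$, and let $\mathbf e_0=\mathbb Eh(Z_1)$. Define
$$\Psi=\frac1n\sum_th(Z_t)h(Z_t)^\top,\qquad\theta=\Psi^{-1}\mathbf e_0,\qquad\omega_t=\theta^\top h(Z_t).$$
If $\Psi$ is singular or some $\omega_t\notin[1/2,2]$, set all $\omega_t=1$. These are calibration weights in the sense of [8]. *Calibrated KPLS* inserts the weight $\omega_t$ in the sums defining $A$, $b$ and the least squares criterion.

**Theorem 4.** Under the hypotheses of Theorem 1, the calibrated estimator $\hat f_\lambda$ satisfies (2) without the term $\lambda n^{-q/2}$. In particular, if $d_\lambda=O(\lambda^{-s})$ and $\lambda=n^{-1/(2r+s)}$, it attains the minimax rate $n^{-r/(2r+s)}$ for all $r\ge1/2$ and all $q$.

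As in [15], we do not treat $r<1/2$.

## 3. A deterministic bound for KPLS

In this section $A$ may be any positive semidefinite operator of finite rank, $b$ any vector in its range, and $f$ any element of $\mathcal H$. Put
$$\xi=b-Af,\qquad B(\lambda)=\sqrt\lambda\,\|e^{-A/(8\lambda)}f\|,\qquad N(\lambda)=\|(A+\lambda)^{-1/2}\xi\|.$$

Define a measure $\nu$ by $\int\varphi\,d\nu=\langle b,\varphi(A)b\rangle$. It has $M$ atoms, all in $(0,\infty)$. The normal equations for $f_m$ say that $p_m$ is orthogonal in $L^2(\nu)$ to all polynomials of degree less than $m$. By the standard theory of orthogonal polynomials [9, Chapter 2], $p_m$ has $m$ simple positive zeros, and the zeros of $p_m$ and $p_{m+1}$ strictly interlace. Since $\tau_m$ is the sum of the reciprocals of the zeros, $0=\tau_0<\dots<\tau_M$.

The next lemma is Nemirovskii's argument [14], as extended to interpolated polynomials in [10].

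**Lemma 5.** Let $p=(1-a)p_m+ap_{m+1}$ with $m<M$ and $0<a\le1$, and let $\tau=-p'(0)$. All zeros of $p$ are positive. The smallest zero $z$ satisfies $z\ge1/\tau$, and $(1-\tau x)_+\le p(x)\le e^{-\tau x}$ on $[0,z]$. Moreover,
$$\int_{x>z}\frac{p^2}x\,d\nu\le\tau\int e^{-\tau x}d\nu,\qquad\int\frac{p^2}x\,d\nu\le\int\frac{e^{-\tau x}}x\,d\nu.\tag{3}$$

*Proof.* For $a<1$, interlacing shows that $p$ has sign $(-1)^{i-1}$ at the $i$-th zero of $p_{m+1}$. It has sign $(-1)^{m+1}$ at $+\infty$. Hence, also for $a=1$, we have $p(x)=\prod_{i=1}^{m+1}(1-x/z_i)$ with $z_i>0$ and $\tau=\sum_i1/z_i$. This gives the pointwise claims.

The polynomial $\pi=p/(1-x/z)$ equals $cp_m$ plus terms of lower degree, with $c>0$. Therefore $\int p\pi\,d\nu=(1-a)c\int p_m^2\,d\nu\ge0$. On $[0,z]$ we have $0\le p\pi\le e^{-\tau x}$. On $(z,\infty)$ we have $-p\pi=zp^2/(x-z)\ge zp^2/x$. Thus
$$\int_{x>z}\frac{p^2}{x}\,d\nu\le\frac1z\int_{x\le z}p\pi\,d\nu\le\tau\int e^{-\tau x}d\nu.$$
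For the second inequality, integrate $p^2/x=p\pi/x-p\pi/z$ and use $p\pi\le e^{-\tau x}$ on $(0,\infty)$. ∎

The sequence $\tau_m$ can jump far past $1/\lambda$. We handle this by extrapolating backwards from two interpolated iterates.

**Proposition 6.** For every $\lambda>0$, $\;[\hat f_\lambda-f]_\lambda\le15\,(B(\lambda)+N(\lambda))$.

*Proof.* Let $\tau\mapsto g_\tau$, $0\le\tau\le\tau_M$, be the piecewise affine path with $g_{\tau_m}=f_m$. Fix $\tau=1/\mu\in(0,\tau_M]$. The residual polynomial $p$ of $g_\tau$ is as in Lemma 5. Put $\Pi=\mathbf 1_{[0,z]}(A)$. Let $\varphi(x)=(1-p(x))/x$ on $[0,z]$ and $\varphi(x)=1/x$ for $x>z$. Then
$$f-g_\tau=\Pi p(A)f-\varphi(A)\xi+A^{-1}(I-\Pi)p(A)b.$$
Write $B_\mu=\sqrt\mu\,\|e^{-A/(4\mu)}f\|$. We bound the three terms in the norm $[\cdot]_\mu$.

- The first is at most $B_\mu$, since $(x+\mu)^{1/2}e^{-x/\mu}\le\sqrt\mu\,e^{-x/(2\mu)}$.
- The second is at most $2N(\mu)$, since $0\le\varphi\le\min(\tau,1/x)\le2/(x+\mu)$.
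- The square of the third is at most $2\int_{x>z}p^2x^{-1}d\nu$, since $z\ge\mu$. By (3) and $b=Af+\xi$, the third term is therefore at most $\sqrt{2/\mu}\,\|e^{-A/(2\mu)}b\|\le\sqrt2\,(\tfrac4eB_\mu+N(\mu))$.

The sum is at most $3.5\,(B_\mu+N(\mu))$. For $\lambda\le\mu\le2\lambda$ we have $B_\mu\le\sqrt2B(\lambda)$ and $N(\mu)\le N(\lambda)$. Hence
$$[g_\tau-f]_\lambda\le5\,(B(\lambda)+N(\lambda))\qquad\text{if }\ \tfrac1{2\lambda}\le\tau\le\min\big(\tfrac1\lambda,\tau_M\big).\tag{4}$$

Let $m=m(\lambda)$, and suppose first that $m<M$. If $\tau_m\ge1/(2\lambda)$, apply (4). Otherwise $1/(2\lambda)$ and $1/\lambda$ both lie in $(\tau_m,\tau_{m+1})$, where the path is affine. So
$$f_m=(1+a)g_{1/(2\lambda)}-a\,g_{1/\lambda},\qquad a=1-2\lambda\tau_m\in(0,1],$$
and (4) gives the claim.

If $m=M$, then $Af_M=b$. Every atom of $\nu$ is a zero of $p_M$, hence at least $1/\tau_M\ge\lambda$. With $\Pi=\mathbf 1_{[0,\lambda)}(A)$ we get $f-f_M=\Pi f-A^{-1}(I-\Pi)\xi$. Its $[\cdot]_\lambda$-norm is at most $\sqrt2e^{1/8}B(\lambda)+2N(\lambda)$. ∎

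## 4. Noise, adaptation and bias for arbitrary designs

Nothing in this section restricts the dependence of the design.

**Lemma 7.** We have $\mathbb E\hat d_\lambda\le d_\lambda$ and $\mathbb EN(\lambda)^2\le\sigma^2d_\lambda/n$. With probability at least $1-4\mathbb E\varepsilon_1^4/(\sigma^4\log n)$, we have $N(\lambda)\le v(\lambda)$ for all $\lambda>0$.

*Proof.* Let $(\phi_i)$ be an eigenbasis of $S$ and $\varphi(x)=x/(x+\lambda)$. Since $\mathbb EA=S$, two applications of Jensen's inequality give $\mathbb E\langle\phi_i,\varphi(A)\phi_i\rangle\le\varphi(\langle\phi_i,S\phi_i\rangle)$. Summing proves the first claim.

Let $K=n^{-1}[k(X_t,X_{t'})]$ and $H_\lambda=K(K+\lambda)^{-1}$, with $H_0=\lim_{\lambda\downarrow0}H_\lambda$. Then $nN(\lambda)^2=\varepsilon^\top H_\lambda\varepsilon$. Given the design, this has mean at most $\sigma^2\operatorname{tr}H_\lambda=\sigma^2\hat d_\lambda$, which proves the second claim. Its conditional variance is at most $2\mathbb E\varepsilon_1^4\operatorname{tr}H_\lambda^2\le2\mathbb E\varepsilon_1^4\operatorname{tr}H_\lambda$.

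For $j\ge0$ put $\ell_j=2^j\log n$ and $\lambda_j=\inf\{\lambda>0:\hat d_\lambda\le\ell_j\}$. By Chebyshev's inequality and a union bound, $\varepsilon^\top H_{\lambda_j}\varepsilon\le2\sigma^2\ell_j$ for all $j$, with the stated probability. Given $\lambda$, take the least $j$ with $\hat d_\lambda\le\ell_j$. Then $H_\lambda\preceq H_{\lambda_j}$ and $\ell_j\le2(\hat d_\lambda+\log n)$. ∎

**Lemma 8.** If $N\le v$ on $(0,\infty)$, then $[\hat f-f]_\lambda\le180\max\{B(\lambda),v(\lambda)\}$ for all $\lambda\in(0,1]$.

*Proof.* The function $B(\lambda)/\sqrt\lambda$ is nondecreasing. The function $v$ is nonincreasing, and $v(\lambda)\le\sqrt2\,v(2\lambda)$. Let $\lambda_*$ be the largest element of $\Lambda$ with $B(\lambda_*)\le v(\lambda_*)$.

Proposition 6 gives $[\hat f_\mu-f]_\mu\le30v(\mu)$ for all $\mu\le\lambda_*$. Hence $\lambda_*$ passes the test defining $\hat\lambda$. So $\hat\lambda\ge\lambda_*$ and $[\hat f-f]_{\lambda_*}\le90v(\lambda_*)$. This settles the case $\lambda\le\lambda_*$. For $\lambda>\lambda_*$,
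$$[\hat f-f]_\lambda\le90\sqrt{\lambda/\lambda_*}\;v(\lambda_*)\le180\sqrt{\lambda/(2\lambda_*)}\;v(2\lambda_*).$$
If $\lambda\le2\lambda_*$, this is at most $180v(\lambda)$. Otherwise $2\lambda_*\in\Lambda$ and $v(2\lambda_*)<B(2\lambda_*)$, so it is at most $180B(\lambda)$. ∎

Put $\Theta=\|(S+\lambda)^{1/2}(A+\lambda)^{-1/2}\|$. Then
$$\|g\|_2+\sqrt\lambda\,\|g\|\le\sqrt2\,\Theta\,[g]_\lambda\qquad(g\in\mathcal H).\tag{5}$$

**Lemma 9.** Assume (S$_r$), and let $A$ be any bounded positive semidefinite operator. If $r\le1$, then $B(\lambda)\le C\Theta^{2r-1}\lambda^r$. If $r>1$, then
$$B(\lambda)\le C\lambda^r+C\Theta\lambda\sum_{j=1}^{\lceil r\rceil}\|(S+\lambda)^{-1/2}(A-S)g_j\|,\tag{6}$$
where $g_j=\lambda^{j-1}S^{-j}\mathbf 1_{(\lambda,\infty)}(S)f$. In this case $\mathbb E|g_j(X_1)|^p\le C$ for some $p=p(r)>2$. The constants depend only on $r,R,\kappa$.

*Proof.* Let $r\le1$. From $S\preceq\Theta^2(A+\lambda)$ and the operator monotonicity of $x^{2r-1}$, we get $\|(A+\lambda)^{1/2-r}S^{r-1/2}\|\le\Theta^{2r-1}$. Also $\|e^{-A/(8\lambda)}(A+\lambda)^{r-1/2}\|\le C\lambda^{r-1/2}$. This proves the first claim.

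Let $r>1$, $\ell=\lceil r\rceil$ and $f_>=\mathbf 1_{(\lambda,\infty)}(S)f$. Telescoping gives
$$f=(f-f_>)+A^\ell S^{-\ell}f_>-\sum_{j=1}^\ell(A/\lambda)^{j-1}(A-S)g_j.$$
Here $\|f-f_>\|\le R\lambda^{r-1/2}$ and $\|S^{-\ell}f_>\|\le R\lambda^{r-1/2-\ell}$. Apply $\sqrt\lambda\,e^{-A/(8\lambda)}$ and use
$$\|e^{-A/(8\lambda)}A^\ell\|\le C\lambda^\ell,\qquad\|e^{-A/(8\lambda)}(A/\lambda)^{j-1}(S+\lambda)^{1/2}\|\le C\Theta\sqrt\lambda.$$
This gives (6).

Finally, $g_j=S^{r-3/2}u_j$ with $u_j=\lambda^{j-1}S^{1-j}\mathbf 1_{(\lambda,\infty)}(S)u$, and $\|u_j\|\le R$. The spectral component of $g_j$ for $S$ in $(\kappa2^{-i-1},\kappa2^{-i}]$ has $L^2$-norm at most $C2^{-i(r-1)}$ and supremum norm at most $C2^{-i(r-3/2)}$. Its $L^p$-norm is therefore at most $C2^{-i(r-3/2+1/p)}$. Since $r>1$, this is summable over $i\ge0$ for some $p>2$. ∎

**Remark.** The results so far already give a bound under arbitrary dependence. Suppose $\Theta=O_P(1)$ and, if $r>1$, that $\|A-S\|=O_P(\gamma_n)$. Since $\|g_j\|\le C\max(1,\lambda^{r-3/2})$, we obtain for $\lambda\le1$
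$$\|\hat f_\lambda-f\|_2=O_P\big(\lambda^r+\sqrt{d_\lambda/n}+\mathbf 1_{r>1}\,\gamma_n\lambda^{\min(r-1,1/2)}\big).$$
The stochastic term in [15, Theorem 2] is $\gamma_n\sqrt{d_\lambda}$ in place of $\sqrt{d_\lambda/n}$.

## 5. Proof of Theorem 1

Let $F$ map $\mathbb R^d$ into a separable Hilbert space. Write $PF=\int F\,dN(0,I_d)$ and $P_nF=n^{-1}\sum_tF(Z_t)$. Functions of $x$ are regarded as functions of $z$ through $x=G(z)$. We say that a square-integrable $F$ has *rank at least $l$* if $P(h_\alpha F)=0$ for all $|\alpha|<l$. For such $F$,
$$\mathbb E\|P_nF\|^2\le\Gamma_l\,P\|F\|^2,\qquad\Gamma_l=\frac{2L^l}n\sum_{j=1}^nj^{-lq}.\tag{7}$$

This is a form of Arcones' inequality [1], and the proof is short. Rotate $Z_t$ and $Z_{t'}$ separately so that their cross-covariance becomes $\operatorname{diag}(c_1,\dots,c_d)$ with $0\le c_i\le1$. Rotations preserve rank. In the new coordinates, Mehler's formula gives $\mathbb Eh_\alpha(Z_t)h_\beta(Z_{t'})=\delta_{\alpha\beta}\prod_ic_i^{\alpha_i}$. Expanding $F$ and using Cauchy–Schwarz gives $|\mathbb E\langle F(Z_t),F(Z_{t'})\rangle|\le(\max_ic_i)^lP\|F\|^2$. Summing over $t,t'$ gives (7).

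Fix $J$ with $(J+1)q>1$. Then $\Gamma_1\le Cn^{-q}$ and $\Gamma_{J+1}\le C/n$. In the spirit of the reduction principle [7], put
$$F^\perp=F-\sum_{|\alpha|\le J}P(h_\alpha F)h_\alpha,\qquad c_\alpha=P_nh_\alpha,\qquad w=\sum_{1\le|\alpha|\le J}c_\alpha h_\alpha.$$
With $|c|^2=\sum_{1\le|\alpha|\le J}c_\alpha^2$, we have
$$P_nF-PF=P(wF)+P_nF^\perp,\qquad\mathbb E|c|^2\le Cn^{-q},\qquad\mathbb E\|P_nF^\perp\|^2\le\frac CnP\|F\|^2.\tag{8}$$
Thus long memory multiplies the design density by a random polynomial $1+w$ with $w$ small. The remainder has the same order as for independent data.

**Lemma 10.** Under (G$_q$), if $1+d_\lambda\le Qn\lambda$, then $\Theta=O_P(1)$.

*Proof.* Apply (8) to the Hilbert–Schmidt-valued map $F=(S+\lambda)^{-1/2}(k_x\otimes k_x)$. We have $P\|F\|_{HS}^2\le\kappa d_\lambda\le\kappa Qn\lambda$, so $U=\lambda^{-1/2}\|P_nF^\perp\|_{HS}=O_P(1)$.

Since $\langle(S+\lambda)^{1/2}g,Fg\rangle=g(x)^2$, every $g\in\mathcal H$ satisfies
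$$\|g\|_2^2\le\|g\|_n^2+|P(wg^2)|+U\sqrt\lambda\,\|g\|\,\|(S+\lambda)^{1/2}g\|.$$
The last term is at most $\frac14\|g\|_2^2+(\frac14+U^2)\lambda\|g\|^2$. Next, $|w|\le\frac14+(4|w|)^{2/q}$ and $g^2\le\kappa\|g\|^2$. Hence
$$|P(wg^2)|\le\tfrac14\|g\|_2^2+C|c|^{2/q}\|g\|^2,$$
and $|c|^{2/q}=O_P(1/n)=O_P(\lambda)$. We conclude that $\|g\|_2^2\le2\|g\|_n^2+O_P(1)\lambda\|g\|^2$, with a random factor that does not depend on $g$. ∎

*Proof of Theorem 1.* We claim that
$$B(\lambda)=O_P\big(\lambda^r+\lambda n^{-q/2}+\sqrt{\lambda/n}\big).\tag{9}$$
For $r\le1$ this follows from Lemmas 9 and 10.

For $r>1$, put $F_j=g_j(x)(S+\lambda)^{-1/2}k_x$. Then $P_nF_j-PF_j=(S+\lambda)^{-1/2}(A-S)g_j$, and Lemma 9 gives
$$(P\|F_j\|^p)^{1/p}\le C\lambda^{-1/2}.\tag{10}$$
Since $\|(S+\lambda)^{-1/2}g\|_2\le\|g\|$, Cauchy–Schwarz and Hölder's inequality give, for $|\alpha|\le J$,
$$\|P(h_\alpha F_j)\|=\sup_{\|g\|=1}P\big(h_\alpha g_j\cdot(S+\lambda)^{-1/2}g\big)\le\big(P(h_\alpha^2g_j^2)\big)^{1/2}\le C.$$
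By (8), $\|P_nF_j-PF_j\|=O_P(n^{-q/2}+(n\lambda)^{-1/2})$. Inserting this in (6) proves (9).

Now (2) follows from (5), (9), Proposition 6 and Lemmas 7 and 10. For $\hat f$, use Lemma 8 in place of Proposition 6, together with $\mathbb E\hat d_\lambda\le d_\lambda$. ∎

## 6. Proof of Theorem 3

The design exists by Pólya's criterion, because $(1+|t|)^{-q}$ is even, convex on $[0,\infty)$, and tends to zero.

### The kernels

A *block* is a pair $(E,\lambda)$, where $E$ is a bounded interval of probability $\pi>0$, $\lambda\in(0,1]$, and $D=2\lfloor\pi\lambda^{-s}/2\rfloor\ge2$. Split $E$ into $D$ consecutive cells of equal probability. Let $V$ be the $(D-1)$-dimensional space of mean-zero functions that vanish outside $E$ and are constant on each cell. For an $L^2$-orthonormal basis $(\phi_i)$ of $V$, put
$$k_{E,\lambda}(x,x')=\lambda\sum_i\phi_i(x)\phi_i(x').$$
On $E$ we have $k_{E,\lambda}(x,x)=\lambda(D-1)/\pi\le1$.

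For finitely or countably many blocks with disjoint intervals, let $k=1+\sum_lk_{E_l,\lambda_l}$. Then $k(x,x)\le2$. The space $\mathcal H$ is the orthogonal sum of the constants and the $V_l$. The operator $S$ equals $1$ on constants and $\lambda_l$ on $V_l$. Since $x/(x+\mu)\le(x/\mu)^s$,
$$d_\mu\le\mu^{-s}\Big(1+\sum_lD_l\lambda_l^s\Big)\le2\mu^{-s}.$$
So $k\in\mathcal K_s$, and $f\equiv1$ satisfies (S$_r$) with $R=1$ for every $r$.

**Lemma 11.** Fix finitely many blocks with disjoint intervals, possibly none. Fix a bounded interval $E$ of positive probability, disjoint from them. Add the block $(E,\lambda)$ with $\lambda=n^{-(1-q)/(2+s)}$, and let $f\equiv1$. Then $\rho_n/\min_m\|f_m-f\|_2=O_P(1)$.

*Proof.* Constants may depend on $E$ and the fixed blocks. Write $U\asymp_Pa$ if $U/a$ and $a/U$ are both $O_P(1)$. The choice of $\lambda$ gives
$$\rho_n^2=\lambda^2n^{-q}=\lambda^{-s}/n\asymp D/n.$$

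*Step 1: the spectrum of $A$.* Partition $\mathbb R$ into the cells of all blocks and the remaining set. Let $\delta$ be the maximum of $|P_n\mathbf 1_\Delta/P\mathbf 1_\Delta-1|$ over the sets $\Delta$ of this partition. Apply (8) to the vector $F=(\mathbf 1_\Delta/P\mathbf 1_\Delta)_\Delta$, for which $P\|F\|^2\le CD^2$. Each coordinate of $P(wF)$ is at most $C|c|$ in absolute value, because $E$ is bounded and the other sets are fixed. Since $D^2/n\le\lambda^{2-s}n^{-q}$,
$$\delta=O_P(n^{-q/2}+D/\sqrt n)=O_P(n^{-q/2}).$$
We work on the event $\delta\le1/2$, with $n$ large.

Define $W$ on $\mathcal H$ by $\langle g,g'\rangle_n=\langle g,(I+W)g'\rangle_2$. It is self-adjoint for $\langle\cdot,\cdot\rangle_2$, with norm at most $\delta$. Moreover $A=S(I+W)$ and $(1-\delta)S\preceq A\preceq(1+\delta)S$.

By the min–max principle, $A$ has $D-1$ eigenvalues in $\mathcal I=[(1-\delta)\lambda,(1+\delta)\lambda]$. Its other eigenvalues are at least a constant $c_0>0$. Let $\Pi=\mathbf 1_{\mathcal I}(A)$. Both $A$ and $\Pi$ are self-adjoint for $\langle\cdot,\cdot\rangle_n$.

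*Step 2: $\beta:=\|\Pi f\|_n\asymp_P\rho_n$.* Put $g=(I+W)^{-1}Wf$, so that $\|g\|_n\le C\delta$. Since $Sf=f$, we have $(A-I)f=SWf=Ag$. Applying $\Pi$ shows that $\beta\asymp\lambda\|\Pi g\|_n$. This gives the upper bound.

For the lower bound, let $\psi$ equal $1$ on the right $D/2$ cells of $E$, $-1$ on the left $D/2$ cells, and $0$ elsewhere. This function does not depend on $n$ and belongs to $V$. From $A\psi=\lambda\psi+SW\psi$ we get
$$\|(I-\Pi)\psi\|_n\le c_0^{-1}\|A\psi\|_n\le C(\lambda+\delta).$$
Also $\langle g,\psi\rangle_n=\langle Wf,\psi\rangle_2=P_n\psi$ and $\|\psi\|_n\le1$. Hence
$$\|\Pi g\|_n\ge|P_n\psi|-C\delta(\lambda+\delta)=|P_n\psi|-o_P(n^{-q/2}).$$
Let $c_1=\mathbb EX_1\psi(X_1)>0$. The function $\psi(x)-c_1x$ has rank at least 2, and $\Gamma_2=o(n^{-q})$. So $P_n\psi=c_1\bar X+o_P(n^{-q/2})$ by (7). The sample mean $\bar X$ is Gaussian with variance at least $n^{-q}$. This proves the lower bound.

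*Step 3: the noise.* Put $\eta=A^{-1}\xi$. Then $\langle\eta,g'\rangle_n=n^{-1}\sum_t\varepsilon_tg'(X_t)$ for all $g'\in\mathcal H$. So, given the design, $\sqrt n\,\eta$ is a standard Gaussian vector in $(\mathcal H,\langle\cdot,\cdot\rangle_n)$.

It follows that $\zeta:=\|\Pi\eta\|_n\asymp_P\rho_n$ and $\|\eta\|_n=O_P(1)$. Since $\Pi f$ depends only on the design, the cosine of the angle between $\Pi\eta$ and $\Pi f$ is $O_P(D^{-1/2})$. Hence, with probability tending to one,
$$\|a\Pi f-(1-a)\Pi\eta\|_n^2\ge\tfrac12\big(a^2\beta^2+(1-a)^2\zeta^2\big)\ge\tfrac14\min(\beta,\zeta)^2\quad\text{for all }a\in\mathbb R.\tag{11}$$

*Step 4: every iterate.* It suffices to consider $m\le M$. We have $f-f_m=p_m(A)(f+\eta)-\eta$. Let $T=\log\log n$.

Suppose $\tau_m\lambda\le T$. The product formula for $p_m$ gives $|p_m'(x)|\le\tau_me^{\tau_mx}$ for $x\ge0$. So $|p_m(x)-p_m(\lambda)|\le\delta Te^{2T}=o_P(1)$ on $\mathcal I$. By (11) with $a=p_m(\lambda)$,
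$$\|\Pi(f-f_m)\|_n\ge\tfrac12\min(\beta,\zeta)-o_P(\rho_n).$$

Suppose $\tau_m\lambda>T$. Since $b=A(f+\eta)$, the second inequality in (3) gives
$$\|p_m(A)(f+\eta)\|_n^2\le\|e^{-\tau_mA/2}(f+\eta)\|_n^2\le e^{-T/2}(\beta+\zeta)^2+e^{-c_0T/\lambda}\|f+\eta\|_n^2=o_P(\rho_n^2).$$
Hence $\|\Pi(f-f_m)\|_n\ge\zeta-o_P(\rho_n)$.

In both cases the remainder does not depend on $m$. Finally, $\|f-f_m\|_2^2\ge\frac23\|\Pi(f-f_m)\|_n^2$. ∎

### Conclusion of the proof

(a) This is Lemma 11 with no fixed blocks and $E=[0,1]$.

(b) Put $n_0=1$ and construct blocks inductively. At stage $l\ge1$, choose an interval $E_l\subset[l,l+1)$ with probability $0<\pi_l\le2^{-l}/n_{l-1}$. Then choose $n_l>n_{l-1}$ and put $\lambda_l=n_l^{-(1-q)/(2+s)}$. By Lemma 11, we can take $n_l$ so large that the kernel made of the first $l$ blocks satisfies
$$\Pr\Big(\min_m\|f_m-f\|_2\ge a_{n_l}\rho_{n_l}\Big)\ge1-2^{-l}$$
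at sample size $n_l$.

Let $k$ be made of all the blocks. The probability that one of $X_1,\dots,X_{n_l}$ lies in $\bigcup_{j>l}E_j$ is at most $n_l\sum_{j>l}\pi_j\le2^{-l}$. Outside this event the two kernels give the same functions $k_{X_t}$, and hence the same iterates. So the bound holds for $k$ with probability at least $1-2^{1-l}$.

(c) Use the single block $([0,1],\lambda)$ with $\lambda=n^{-1/(2r+s)}$. For $a\in\{0,1\}^{D-1}$ put $f^a=\frac1{4\sqrt n}\sum_ia_i\phi_i$. Since $\lambda^{-r}\|f^a\|_2\le1$, condition (S$_r$) holds with $R=1$.

Conditioning on the design shows that the Kullback–Leibler divergence between two such models is $\frac n2\|f^a-f^{a'}\|_2^2\le D/32$, whatever the dependence. The Varshamov–Gilbert lemma gives at least $2^{(D-1)/8}$ vectors $a$ at mutual Hamming distance at least $(D-1)/8$. The corresponding functions are separated by a constant multiple of $\sqrt{D/n}\asymp n^{-r/(2r+s)}$. By Fano's inequality, every test between them has maximal error probability at least
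$$1-\frac{D/32+\log2}{(D-1)(\log 2)/8},$$
which exceeds $1/2$ for large $n$. ∎

## 7. Proof of Theorem 4

*The weights.* Put $\gamma=n^{-1/(2J+2)}$. Since $q>1/(J+1)$, we have $\Gamma_l\le C\gamma^{2l}$ for $1\le l\le J+1$. The function $h_\alpha h_\beta-\delta_{\alpha\beta}$ has rank at least $l_{\alpha\beta}=\max(1,\big||\alpha|-|\beta|\big|)$. By (7), the matrix $\Xi=I-\Psi$ has entries $\Xi_{\alpha\beta}=O_P(\gamma^{l_{\alpha\beta}})$.

So with probability tending to one, $\Psi$ is invertible and
$$\theta=\sum_{i=0}^J\Xi^i\mathbf e_0+\Xi^{J+1}\theta.$$
The last term is $O_P(\gamma^{J+1})$. Along any chain of indices from $0$ to $\alpha$, the absolute changes of degree sum to at least $|\alpha|$. Therefore
$$\theta_\alpha=O_P(\gamma^{|\alpha|}),\qquad|\theta-\mathbf e_0|=O_P(\gamma).$$
A union bound gives $\max_t|h(Z_t)|=O_P((\log n)^{J/2})$. Hence $\max_t|\theta^\top h(Z_t)-1|=o_P(1)$. We work on the event, of probability tending to one, that the weights are not reset to 1.

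*Weighted averages.* Write $\omega=\theta^\top h$. By construction $P_n(\omega h)=\Psi\theta=Ph$, so the weighted average is exact on polynomials of degree at most $J$. Thus
$$P_n(\omega F)-PF=\sum_{|\alpha|\le J}\theta_\alpha P_n(h_\alpha F^\perp).$$
The function $h_\alpha F^\perp$ has rank at least $J+1-|\alpha|$. For $p>2$, Hölder's inequality bounds its $L^2$-norm by $C(P\|F\|^p)^{1/p}$. By (7), and since $\gamma^{J+1}=n^{-1/2}$,
$$\|P_n(\omega F)-PF\|=O_P\big(n^{-1/2}(P\|F\|^p)^{1/p}\big).\tag{12}$$

*The estimator.* Mark the weighted quantities by a subscript $\omega$. Proposition 6, Lemma 9 and (5) apply to them. We have $\frac12A\preceq A_\omega\preceq2A$, so $\Theta_\omega\le\sqrt2\,\Theta=O_P(1)$.

The weights depend only on the $Z_t$. Therefore
$$\mathbb E\big[N_\omega(\lambda)^2\mid Z_1,\dots,Z_n\big]\le\frac{4\sigma^2}n\operatorname{tr}A(A/2+\lambda)^{-1}\le\frac{8\sigma^2\hat d_\lambda}n,$$
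and $\mathbb E\hat d_\lambda\le d_\lambda$ by Lemma 7.

For $r>1$, (10) and (12) give $\|(S+\lambda)^{-1/2}(A_\omega-S)g_j\|=O_P((n\lambda)^{-1/2})$. Lemma 9 then gives $B_\omega(\lambda)=O_P(\lambda^r+\sqrt{\lambda/n})$ for every $r\ge1/2$. Proposition 6 and (5) finish the proof. ∎
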